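\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newcommand{\fS}{\mathfrak S}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Optimal tests for symmetric multisets of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gessel and Reutenauer asked which multisets $B$ of permutations have a symmetric descent generating function $Q(B)$. Bloom gave four answers, each a list of exponentially many identities. We show that one identity is enough: $B$ is symmetric if and only if descent sets are equidistributed on $GB$ and $BG$, where $G$ consists of the permutations whose inverse has exactly one descent. This statement and Bloom's theorem hold in every finite Coxeter group. We then prove that the smallest set of permutations that can replace $G$ has size $\Theta\bigl(\binom n{\lfloor n/3\rfloor}\bigr)$. We also determine all sufficient sublists for three of Bloom's lists, and the order of magnitude of the shortest sufficient sublist for the fourth.
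\end{abstract}

\section{Introduction}

We write $B\Subset\fS_n$ when $B$ is a multiset of permutations of $[n]=\{1,\dots,n\}$, and $\Des(\pi)$ for the descent set of $\pi$. For $J\subseteq[n-1]$ put
$$R_J^{-1}=\{\pi^{-1}:\Des(\pi)\subseteq J\},\qquad D_J^{-1}=\{\pi^{-1}:\Des(\pi)=J\}.$$
The first set is the \emph{inverse $J$-class}. Products of multisets are taken with multiplicity. We write $A\equiv B$ if $\Des$ has the same distribution on $A$ and on $B$, and we say that $A$ and $B$ \emph{$D$-commute} if $AB\equiv BA$.

Let $\co(J)$ be the composition of $n$ whose proper partial sums form $J$. Write $\alpha\sim\beta$ when two compositions are rearrangements of each other, and $J\sim K$ when $\co(J)\sim\co(K)$. In terms of the fundamental and monomial quasisymmetric functions, set
$$Q(B)=\sum_{\pi\in B}F_{\Des(\pi),n}=\sum_J|B_J|\,M_{\co(J)},\qquad B_J=\{\pi\in B:\Des(\pi)\subseteq J\}.$$
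The multiset $B$ is \emph{symmetric} if $Q(B)$ lies in the space $\Lambda(n)$ of symmetric functions of degree $n$. The problem of describing such multisets goes back to Gessel and Reutenauer~\cite{GR}. Bloom~\cite{Bloom}, settling a conjecture of Elizalde and Roichman~\cite{ER} along the way, proved the equivalence of these conditions:
\begin{enumerate}
\item[a)] $B$ is $D$-symmetric (see Section~\ref{sec:main});
\item[b)] $B$ $D$-commutes with every $R_J^{-1}$;
\item[c)] $BR_J^{-1}\equiv BR_K^{-1}$ for all $J\sim K$;
\item[d)] $R_J^{-1}B\equiv R_K^{-1}B$ for all $J\sim K$;
\item[e)] $B$ is symmetric.
\end{enumerate}
Each of a)--d) consists of exponentially many identities. We extend the theorem to all finite Coxeter groups and add a sixth equivalent condition consisting of one:
\begin{enumerate}
\item[f)] $GB\equiv BG$, where $G=\{\pi:|\Des(\pi^{-1})|=1\}$.
\end{enumerate}
In $\fS_n$ the set $G$ consists of the $2^n-n-1$ nontrivial riffle shuffles.

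Call a family of multisets a \emph{test} if the multisets that $D$-commute with all its members are exactly the symmetric ones. Thus $G$ alone is a test. Our main result finds the size of the smallest test in $\fS_n$ up to a constant factor. It is
$$\Theta\left(\binom n{\lfloor n/3\rfloor}\right)=\Theta\left(n^{-1/2}(27/4)^{n/3}\right).$$
The upper bound is attained by one explicit set. The lower bound holds for arbitrary families of arbitrary multisets.

We also determine which of Bloom's identities are needed. The shortest sufficient sublist of b) has $\lfloor(n-1)/2\rfloor$ members. For a) and for c) the number is the integer nearest to $n^2/12$. In these three cases we describe every sufficient sublist. For d) we obtain only the order of magnitude, which is $n^2$.

Our setting is Solomon's descent algebra~\cite{Sol}, in the geometric form due to Bidigare~\cite{Bid} and Brown~\cite{Brown}, and we use structure theorems of Schocker~\cite{Sch} and Saliola~\cite{Sal08,Sal09}. The maximum principle in Proposition~\ref{prop:max} adapts an argument of Bloom. The closest other work we know is that of Bonnaf\'e and Pfeiffer~\cite[\S3]{BP} on centralizers of positive elements of the descent algebra. For recent work on a different question, the sizes of the symmetric sets themselves, see Le~\cite{Le}.

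Section~\ref{sec:prelim} collects the algebra that we need. Section~\ref{sec:main} states the theorems and proves the easy implications. Subsection~\ref{sub:suff} shows that our short lists force symmetry. The two kinds of lower bound are proved in Subsections~\ref{sub:number} and~\ref{sub:size}.

\section{Preliminaries}\label{sec:prelim}

Let $(W,S)$ be a finite Coxeter system and put $\Des(\pi)=\{s\in S:\ell(\pi s)<\ell(\pi)\}$. The definitions of $R_J^{-1}$, $D_J^{-1}$, $B_J$, $G$ and $\equiv$ carry over. Write $J\sim K$ if $S\setminus J$ and $S\setminus K$ generate conjugate subgroups, and call $B\Subset W$ \emph{symmetric} if $|B_J|=|B_K|$ whenever $J\sim K$. For $\fS_n$ these are the earlier notions.

We identify a multiset with the sum of its elements in $\QQ W$ and abbreviate $R_J^{-1}$ to $r_J$. Inclusion--exclusion gives
\begin{equation}\label{eq:IE}
D_J^{-1}=\sum_{K\subseteq J}(-1)^{|J\setminus K|}r_K .
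\end{equation}
By Solomon's theorem~\cite{Sol}, the $r_J$ form a basis of a subalgebra $\cD$ of $\QQ W$, and the radical $\cN$ of $\cD$ is spanned by the differences $r_J-r_K$ with $J\sim K$.

Let $\ip yz$ be the coefficient of the identity in $yz$. This is a nondegenerate symmetric form on $\QQ W$, and
\begin{equation}\label{eq:form}
\ip B{r_J}=|B_J|,\qquad \ip{BA}y=\ip B{Ay},\qquad \ip{AB}y=\ip B{yA}.
\end{equation}
So $A\equiv B$ means that $A$ and $B$ define the same linear functional on $\cD$, and $B$ is symmetric exactly when $B\in\cN^\perp$.

The set $W$ is symmetric and central. Any element of $\QQ W$ becomes a multiset once we clear denominators and add enough copies of $W$. This proves the following lemma, which lets us give counterexamples in the form of functionals.

\begin{lemma}\label{lem:realize}
The symmetric multisets span $\cN^\perp$. For every linear map $f:\cD\to\QQ$ there are $B\Subset W$ and positive integers $N,N'$ with $\ip By=Nf(y)+N'\ip Wy$ for all $y\in\cD$.
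\end{lemma}

We next recall the faces of the reflection arrangement; see~\cite{Brown} or~\cite[\S2]{Sal08}. A \emph{face} is specified by a sign $+$, $-$ or $0$ for each reflecting hyperplane. The product $FH$ has the sign of $F$ where that is nonzero, and the sign of $H$ elsewhere. A \emph{flat} is an intersection of reflecting hyperplanes, and $\supp F$ is the smallest flat containing $F$. Both $FH$ and $HF$ have as support the smallest flat containing $F$ and $H$. If $H\subseteq\supp F$ then $FH=F$. Let $\cC(X)$ be the set of faces with support $X$.

The faces of \emph{type} $J$ form the $W$-orbit of that face of the fundamental chamber whose stabilizer is generated by $S\setminus J$. There are $|R_J^{-1}|$ of them. We have $J\sim K$ exactly when some face of type $J$ and some face of type $K$ have the same support, and then $|R_J^{-1}|=|R_K^{-1}|$.

\begin{thm}[Bidigare~\cite{Bid}; see {\cite[Theorem 7]{Brown}}]
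Sending $r_J$ to the sum of all faces of type $J$ identifies $\cD$ with the algebra of $W$-invariant linear combinations of faces.
\end{thm}

The usual statement has an anti-isomorphism; it becomes an isomorphism because we use inverse classes. Under this identification, functionals on $\cD$ correspond to $W$-invariant functions on faces, extended linearly. The function corresponding to $B$ is
$$\varphi_B(F)=|B_J|/|R_J^{-1}|\qquad(F\text{ of type }J).$$
Hence \emph{$B$ is symmetric if and only if $\varphi_B$ is constant on every $\cC(X)$.} For $y\in\cD$ and a flat $X$, let $y_X$ be obtained from $y$ by deleting the faces not contained in $X$, and let $\chi_X(y)$ be the sum of the coefficients of $y_X$. The map $y\mapsto y_X$ is an algebra homomorphism.

Now take $W=\fS_n$ and write $r_\alpha=r_J$ when $\alpha=\co(J)$. Faces are ordered set partitions of $[n]$, and the type of a face is given by its sequence of block sizes. Flats are unordered set partitions, and $F\subseteq X$ means that the blocks of $F$ are unions of blocks of $X$. The product $FH$ cuts each block of $F$ into its nonempty intersections with the blocks of $H$, in order. Therefore
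\begin{equation}\label{eq:matrix}
r_\alpha r_\beta=\sum_M r_{\mathrm{read}(M)},
\end{equation}
where $M$ runs over the nonnegative integer matrices with row sums $\alpha$ and column sums $\beta$, and $\mathrm{read}(M)$ lists the nonzero entries row by row.

Following Gessel~\cite{Ges}, we regard a quasisymmetric function $Q$ of degree $n$ as a functional on $\cD$, with $\ip Q{r_\alpha}$ the coefficient of $M_\alpha$. Then $Q(B)$ is the functional defined by $B$, and $\Lambda(n)$ is the annihilator of $\cN$. By~\eqref{eq:matrix}, $\ip Q{r_\alpha r_\beta}$ is the coefficient of $M_\alpha(\mathbf x)M_\beta(\mathbf x')$ in $Q(\mathbf{xx}')$, where the variables $x_ix'_j$ are ordered lexicographically.

We need two more known results. The first counts the arrows in the quiver of $\cD$.

\begin{thm}[{\cite{Sch}; \cite[Theorem 8.1]{Sal08}}]\label{thm:quiver}
For $\fS_n$, the dimension of $\cN/\cN^2$ is the number of triples $(\nu,i,j)$ with $1\le i<j$ and $\nu\vdash n-i-j$.
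\end{thm}

\begin{lemma}[Saliola~\cite{Sal09}]\label{lem:inner}
In the algebra spanned by the faces contained in a flat $X$, every derivation is inner and every central element is a scalar.
\end{lemma}

\begin{proof}
We recall how this follows from Saliola's presentation (\cite{Sal09}, \cite[\S6]{Sal08}). The algebra is the path algebra of the Hasse diagram of the flats in $X$, modulo one relation for each interval of length two, namely the sum of the paths across it. This quiver is connected and acyclic, so the center consists of scalars.

After subtracting an inner derivation, a derivation kills the vertex idempotents $e_Y$, and so it multiplies each arrow by a scalar. The relations force these scalars to have the same sum along all paths across an interval of length two. Any two maximal chains of an interval in a geometric lattice are connected by changing one element at a time. So the sum $h(Y)$ along a path from $Y$ to the smallest flat is well defined. Up to sign, the derivation is the commutator with $\sum_Yh(Y)e_Y$.
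\end{proof}

\section{Optimal characterizations of symmetric sets}\label{sec:main}

\begin{definition}
A pair $(w,I)$ with $w\in W$ is \emph{admissible} if $I\subseteq S\setminus\Des(w)$ and $wIw^{-1}\subseteq S$. A multiset $B$ is \emph{$D$-symmetric} if for each admissible pair there is a bijection $\Psi:B\to B$ such that
$$s\in\Des(\pi)\iff wsw^{-1}\in\Des(\Psi(\pi))\qquad(s\in I,\ \pi\in B).$$
\end{definition}

By inclusion--exclusion, such a bijection exists if and only if
\begin{equation}\label{eq:Dsym}
|B_{S\setminus L}|=|B_{S\setminus wLw^{-1}}|\quad\text{for all }L\subseteq I.
\end{equation}
In $\fS_n$ admissibility says that $w(i+1)=w(i)+1$ for $i\in I$. These are the pairs written $(\delta_{\mathcal U},\mathcal U^*)$ in~\cite{Bloom}, so the definition agrees with Bloom's.

\begin{thm}\label{thm:one}
In every finite Coxeter group, conditions {\rm a)--f)} are equivalent.
\end{thm}

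\begin{thm}\label{thm:size}
Let $n\ge7$, let $m$ be the least odd integer with $m\ge\lfloor n/3\rfloor$, and let $w_0=n\dots21$. Then the set
$$E=\{w_0\}\cup D_{[m]}^{-1}\cup\bigcup_{k=1}^m\left(D_{\{k\}}^{-1}\cup D_{\{n-k\}}^{-1}\right)$$
is a test, and $|E|=O\bigl(\binom n{\lfloor n/3\rfloor}\bigr)$. Conversely, there is an absolute constant $c>0$ such that, for all large $n$, every test in $\fS_n$ has a member containing at least $c\binom n{\lfloor n/3\rfloor}$ distinct permutations.
\end{thm}

We turn to sublists of b). Let $\cJ$ be a family of subsets of $S$. For a flat $X$, let $X_\cJ$ be the smallest flat containing every face in $X$ whose type belongs to $\cJ$. The reflecting hyperplanes that contain $X_\cJ$ but not $X$ cut $X$ into open pieces, which we call its \emph{$\cJ$-regions}.

\begin{thm}\label{thm:criterion}
In every finite Coxeter group the following are equivalent:
\begin{enumerate}
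\item[i)] the single multiset $\sum_{J\in\cJ}r_J$ is a test;
\item[ii)] the family $\{r_J:J\in\cJ\}$ is a test;
\item[iii)] the setwise stabilizer of each flat is transitive on its $\cJ$-regions.
\end{enumerate}
\end{thm}

We record two consequences before going on.

\begin{corollary}\label{cor:G}
The set $G$ is a test.
\end{corollary}

\begin{proof}
Let $\cJ$ consist of all singletons. The faces of these types are the rays, so $X_\cJ=X$ and each flat has one $\cJ$-region. Finally, $G$ differs from $\sum_sr_{\{s\}}$ by a multiple of the identity.
\end{proof}

\begin{corollary}
In $\fS_n$, the family $\{R_J^{-1}:J\in\cJ\}$ is a test if and only if $\cJ$ contains $\{k\}$ or $\{n-k\}$ for every $1\le k<n/2$.
\end{corollary}

\begin{proof}
If both are missing, a flat with two blocks of sizes $k$ and $n-k$ has two $\cJ$-regions, and these are faces of different types. So iii) fails. If the condition holds, each block of $X$ of size less than $n/2$ is a block of $X_\cJ$. Then $X_\cJ=X$ unless $X$ has two blocks of size $n/2$. In that case the stabilizer exchanges the two faces in $\cC(X)$.
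\end{proof}

In $\fS_n$ the identities in a), c) and d) can be indexed in a common way. A \emph{move} is a pair $(\alpha,\sigma)$ with $\alpha=(\alpha_1,\dots,\alpha_p)\models n$ and $\sigma\in\fS_p$. Put $\beta=(\alpha_{\sigma(1)},\dots,\alpha_{\sigma(p)})$. The move gives the identity $Br_\alpha\equiv Br_\beta$ of c) and the identity $r_\alpha B\equiv r_\beta B$ of d). Admissible pairs also correspond to moves, since $w$ permutes consecutive intervals of lengths $\co([n-1]\setminus I)$. In this notation~\eqref{eq:Dsym} reads
\begin{equation}\label{eq:move}
\ip B{r_{\gamma^1\cdots\gamma^p}}=\ip B{r_{\gamma^{\sigma(1)}\cdots\gamma^{\sigma(p)}}}\quad\text{for all }\gamma^1\models\alpha_1,\dots,\gamma^p\models\alpha_p,
\end{equation}
where juxtaposition denotes concatenation.

\begin{definition}
A family of moves \emph{suffices} for a), c) or d) if the corresponding identities force $B$ to be symmetric. It is \emph{complete} if, for each partition $\lambda$ of $n$ into two or three distinct parts, it contains a move $(\alpha,\sigma)$ with $\alpha\sim\lambda$ and $\sigma$ odd.
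\end{definition}

\begin{thm}\label{thm:moves}
For each of {\rm a)} and {\rm c)}, a family of moves suffices if and only if it is complete. The smallest family that suffices for {\rm d)} has size between $n^2/1280-O(n)$ and $n^2/16+O(n)$.
\end{thm}

Subtracting $(2,1,0)$ matches the partitions in the definition with the partitions of $n-3$ into at most three parts. So the size of a smallest complete family is the integer nearest to $n^2/12$.

The proofs are arranged as follows:
\begin{itemize}
\item Theorem~\ref{thm:one} follows from Proposition~\ref{prop:easy} and Corollary~\ref{cor:G}, since b) clearly implies f).
\item Theorem~\ref{thm:size} consists of Propositions~\ref{prop:E} and~\ref{prop:lower}.
\item Theorem~\ref{thm:criterion} follows from Propositions~\ref{prop:max} and~\ref{prop:regions}, since i) implies ii) by Proposition~\ref{prop:easy}.
\item Theorem~\ref{thm:moves} consists of Propositions~\ref{prop:moves}, \ref{prop:complete} and~\ref{prop:dlower}.
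\end{itemize}

\begin{prop}\label{prop:easy}
A symmetric multiset $D$-commutes with every multiset in $\cD$. Each of {\rm a)}, {\rm c)} and {\rm d)} is equivalent to {\rm e)}.
\end{prop}

\begin{proof}
Let $B$ be symmetric. Then $\varphi_B(FH)=\varphi_B(HF)$ for all faces $F,H$, and the first claim follows from~\eqref{eq:form}. If $J\sim K$, choose faces $F,F'$ of types $J,K$ with the same support. For $y\in\cD$, invariance gives
$$\varphi_B(r_Jy)=|R_J^{-1}|\varphi_B(Fy)=|R_K^{-1}|\varphi_B(F'y)=\varphi_B(r_Ky).$$
This is c), and d) follows from c) and the first claim. Condition a) is immediate from~\eqref{eq:Dsym}.

Conversely, counting copies of the identity in c) or d) gives $|B_J|=|B_K|$. Now assume a) and let $J\sim K$. Take $w$ of minimal length conjugating $\langle S\setminus J\rangle$ to $\langle S\setminus K\rangle$. It carries the positive roots of the first subgroup to those of the second, and hence simple roots to simple roots. So $(w,S\setminus J)$ is admissible, and~\eqref{eq:Dsym} gives $|B_J|=|B_K|$.
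\end{proof}

\begin{lemma}\label{lem:ac}
For each move, the identity in {\rm a)} implies the identity in {\rm c)}.
\end{lemma}

\begin{proof}
Permute the rows of the matrices in~\eqref{eq:matrix} by $\sigma$. Then~\eqref{eq:move} gives $\ip B{r_\alpha r_\gamma}=\ip B{r_\beta r_\gamma}$ for every $\gamma$.
\end{proof}

\subsection{Sufficiency}\label{sub:suff}

We first show that a failure of symmetry produces an eigenfunction on some flat.

\begin{lemma}\label{lem:eigen}
Suppose that $B$ is not symmetric and $D$-commutes with $A\in\cD$. Then there is a flat $X$ such that $\varphi_B$ is not constant on $\cC(X)$ and
\begin{equation}\label{eq:eigen}
\varphi_B(A_XF)=\chi_X(A)\,\varphi_B(F)\quad\text{for all }F\in\cC(X).
\end{equation}
\end{lemma}

\begin{proof}
Take $X$ maximal such that $\varphi_B$ is not constant on $\cC(X)$. We have $\varphi_B(Ar_J)=\varphi_B(r_JA)$ for all $J$. By invariance, $\varphi_B(AF)=\varphi_B(FA)$ for each face $F$. Let $F\in\cC(X)$. If $H\not\subseteq X$, then $HF$ and $FH$ have the same support, which strictly contains $X$. So their contributions to the two sides are equal. If $H\subseteq X$, then $FH=F$. What remains is~\eqref{eq:eigen}.
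\end{proof}

\begin{prop}\label{prop:max}
In Theorem~\ref{thm:criterion}, {\rm iii)} implies {\rm i)}.
\end{prop}

\begin{proof}
Suppose that a nonsymmetric $B$ $D$-commutes with $\sum_{J\in\cJ}r_J$, and take $X$ from Lemma~\ref{lem:eigen}. Let $H_1,\dots,H_k$ be the faces in $X$ with type in $\cJ$. By~\eqref{eq:eigen},
$$\sum_{i=1}^k\bigl(\varphi_B(H_iF)-\varphi_B(F)\bigr)=0\qquad(F\in\cC(X)).$$
So left multiplication by each $H_i$ preserves the set of maximizers of $\varphi_B$ on $\cC(X)$, and likewise the set of minimizers. The same is then true of $H=H_1\cdots H_k$, whose support is $X_\cJ$. By iii) and invariance, some maximizer $F$ and some minimizer $F'$ lie in the same $\cJ$-region. They have the same sign on every hyperplane containing $H$, so $HF=HF'$. Thus the maximum equals the minimum, a contradiction.
\end{proof}

The set $E$ has coefficients of both signs in the basis $r_J$, so it needs a different argument. The next lemma rests on the eigenvalue computation of Bidigare, Hanlon and Rockmore~\cite{BHR} and Brown~\cite{Brown}.

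\begin{lemma}\label{lem:separate}
A multiset $A\in\cD$ is a test if $\chi_Y(A)\ne\chi_X(A)$ for all flats $Y\subsetneq X$.
\end{lemma}

\begin{proof}
Suppose not, and take $B$ and $X$ as in Lemma~\ref{lem:eigen}. List the proper subflats $Y_1,\dots,Y_k$ of $X$ by weakly increasing dimension, and put $e_j=\prod_{i\le j}(A_X-\chi_{Y_i}(A))$. If $\supp H=Y_j$, then $H(A_X-\chi_{Y_j}(A))$ involves only faces of strictly larger support. Multiplication never shrinks a support. By induction, $e_j$ involves no face whose support is among $Y_1,\dots,Y_j$. Hence $e_kF=e_k$ for all $F\in\cC(X)$, and~\eqref{eq:eigen} gives
$$\varphi_B(e_k)=\varphi_B(F)\prod_{i=1}^k\bigl(\chi_X(A)-\chi_{Y_i}(A)\bigr).$$
So $\varphi_B$ is constant on $\cC(X)$, a contradiction.
\end{proof}

\begin{prop}\label{prop:E}
The set $E$ is a test of size $O\bigl(\binom n{\lfloor n/3\rfloor}\bigr)$.
\end{prop}

\begin{proof}
Since $3\le m<n/2$, the classes making up $E$ are distinct. We have $|E|\le1+\binom{n-1}m+2\sum_{k\le m}\binom nk$. The size estimate follows because $m\le\lfloor n/3\rfloor+1$ and $\binom n{k-1}<\frac12\binom nk$ for $k\le n/3$.

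Let $Y$ be a flat with $\ell$ blocks. For a set $T$ of blocks, let $\|T\|$ be the sum of their sizes. Both $\chi_Y(r_{\{k\}})$ and $\chi_Y(r_{\{n-k\}})$ count the $T$ with $\|T\|=k$. For $h<n$, a face in $Y$ with type contained in $[h]$ is a chain $\emptyset=T_0\subsetneq\dots\subsetneq T_j$ with $\|T_j\|\le h$. The sum of $(-1)^j$ over the chains ending at $T$ is the Boolean M\"obius number $(-1)^{|T|}$. So~\eqref{eq:IE} gives
$$\chi_Y(D_{[h]}^{-1})=(-1)^h\sum_{\|T\|\le h}(-1)^{|T|}.$$
In particular $\chi_Y(w_0)=(-1)^{n-\ell}$. As $m$ is odd,
$$\chi_Y(E)=P(Y)+(-1)^{n-\ell}-2m-2,\qquad P(Y)=\sum_{\|T\|\le m}\bigl(2-(-1)^{|T|}\bigr).$$

Consider the change in $P$ when one block is split into blocks $U$ and $V$. If $|U|,|V|>m$ there is no change. Otherwise we group the terms by the set $T$ of other blocks that they use. The new sets $T\cup\{U\}$ and $T\cup\{V\}$ each add at least $1$ when they are counted. If $T\cup\{U,V\}$ is counted, its weight changes by $\pm2$, and both new sets are counted too. So every $T$ contributes a nonnegative amount. The set $T=\emptyset$ contributes $3$, $4$ or $6$. Hence $P$ increases by at least $3$.

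Now let $Y\subsetneq X$, and pass from $Y$ to $X$ by successive splits. If some split produces a block of size at most $m$, then $\chi_X(E)-\chi_Y(E)\ge3-2>0$. If none does, there is only one split, because three blocks cannot all be larger than $n/3$. Then $\chi_X(E)-\chi_Y(E)=\pm2$. Lemma~\ref{lem:separate} applies.
\end{proof}

We turn to families of moves. Let $p_i$ denote the power sums, and put $N_{ij}=M_{(i,j)}-M_{(j,i)}$. For each triple in Theorem~\ref{thm:quiver} consider $q=p_\nu N_{ij}$. Directly from the definitions,
$$N_{ij}(\mathbf{xx}')=N_{ij}(\mathbf x)\,p_i(\mathbf x')p_j(\mathbf x')+p_{i+j}(\mathbf x)\,N_{ij}(\mathbf x'),\qquad p_\nu(\mathbf{xx}')=p_\nu(\mathbf x)p_\nu(\mathbf x').$$
Symmetric functions vanish on $\cN$. So for $y\in\cN$ and $z\in\cD$,
\begin{equation}\label{eq:q}
\ip q{yz}=\ip qy\ip{p_\nu p_ip_j}z,\qquad \ip q{zy}=\ip{p_\nu p_{i+j}}z\ip qy.
\end{equation}
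In particular $q$ vanishes on $\cN^2$.

Let $Q=\sum c_{\nu ij}\,p_\nu N_{ij}$. Write $Q_\lambda$ for the sum of the terms with $\nu\cup(j,i)=\lambda$, and $Q^\mu$ for the sum of those with $\nu\cup(i+j)=\mu$. Apply~\eqref{eq:q} with $y=r_\alpha-r_\beta$, and use~\eqref{eq:form} and the linear independence of the $p_\lambda$. For a given move we find:
\begin{itemize}
\item $Q$ satisfies c) if and only if $M_\alpha$ and $M_\beta$ have equal coefficients in every $Q_\lambda$;
\item $Q$ satisfies d) if and only if $M_\alpha$ and $M_\beta$ have equal coefficients in every $Q^\mu$.
\end{itemize}

\begin{lemma}\label{lem:c}
If $Q$ satisfies {\rm c)} for a complete family, then all $c_{\nu ij}$ vanish.
\end{lemma}

\begin{proof}
Fix $\lambda$. The coefficients occurring in $Q_\lambda$ define an alternating bilinear form $\omega$ on vectors indexed by the distinct parts of $\lambda$. Work in $k$ variables and put $v_a=(x_a^i/p_i)_i$. Then $v_1+\dots+v_k$ is the all-ones vector $\mathbf 1$, and
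$$Q_\lambda(x_1,\dots,x_k)=p_\lambda\sum_{a<b}\omega(v_a,v_b).$$

For $k=2$ this polynomial is antisymmetric, and the two-part moves make it symmetric. So $0=\omega(v_1,v_2)=\omega(v_1,\mathbf 1)$. The functions $x^i/(1+x^i)$ are linearly independent, and hence $\omega(\,\cdot\,,\mathbf 1)=0$.

For $k=3$ it follows that $Q_\lambda=p_\lambda\,\omega(v_1,v_2)$, and that this polynomial is alternating in $x_1,x_2,x_3$. Each of its monomials therefore has distinct exponents, and these are positive by the case $k=2$. Completeness gives a rearrangement of these exponents whose coefficient equals its own negative. So no monomial occurs, and $\omega(v_1,v_2)=0$. Put $x_3=1$ and expand in power series. Each $x_1^ix_2^j/(p_ip_j)$ equals $x_1^ix_2^j$ plus terms of higher degree, so these series are linearly independent. Thus $\omega=0$.
\end{proof}

Let $\mathcal M$ be the family of moves that exchange the last two parts of $(a,b)$, for $a>b$, and of $(a,b,c)$, for $a>n/2$ and $b>c$. It has $n^2/16+O(n)$ members.

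\begin{lemma}\label{lem:d}
If $Q$ satisfies {\rm d)} for $\mathcal M$, then $Q=0$.
\end{lemma}

\begin{proof}
Write $Q^\mu=\sum_k(p_\mu/p_k)C_k$, where $k$ runs over the distinct parts of $\mu$ and $C_k$ is a combination of the $N_{ij}$ with $i+j=k$. Suppose that $k$ is least with $C_k\ne0$. As before, the two-part moves give $Q^\mu(x_1,x_2)=0$. So $C_{k'}\ne0$ for some other part $k'>k$, and therefore $k<n/2$. Now
$$Q^\mu(x_1,x_2,x_3)-Q^\mu(x_1,x_3,x_2)=2\sum_h\frac{p_\mu}{p_h}\,C_h(x_2,x_3).$$
On the right, the part of degree $k$ in $x_2,x_3$ is $2x_1^{n-k}C_k(x_2,x_3)$. On the left, the three-part moves make the coefficient of $x_1^{n-k}x_2^ix_3^{k-i}$ vanish for $0<i<k$. Hence $C_k=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:moves}
Every complete family suffices for {\rm a)} and for {\rm c)}, and $\mathcal M$ suffices for {\rm d)}.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:c}, the $p_\nu N_{ij}$ are linearly independent modulo $\Lambda(n)$. By Theorem~\ref{thm:quiver}, they and $\Lambda(n)$ therefore span the annihilator of $\cN^2$.

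Let $\cI\subseteq\cN$ be the right ideal generated by the elements $r_\alpha-r_\beta$ of a complete family. The identities in c) say that $Q(B)$ vanishes on $\cI$. By Lemma~\ref{lem:c}, the annihilator of $\cI+\cN^2$ is $\Lambda(n)$. Hence $\cN=\cI+\cN^2=\cI+\cN^3=\cdots=\cI$, as $\cN$ is nilpotent. So the family suffices for c), and by Lemma~\ref{lem:ac} for a). The same argument with left ideals and Lemma~\ref{lem:d} proves the claim for d).
\end{proof}

\subsection{Necessity: The number of identities}\label{sub:number}

In each proof below we exhibit a nonsymmetric functional satisfying the given identities. Lemma~\ref{lem:realize} turns it into a multiset.

\begin{prop}\label{prop:regions}
In Theorem~\ref{thm:criterion}, {\rm ii)} implies {\rm iii)}.
\end{prop}

\begin{proof}
Suppose that $\Omega$ and $\Omega'$ are $\cJ$-regions of $X$ in different orbits of its stabilizer. Let $\psi$ be the indicator function of the faces in $\cC(X)$ that lie in $\Omega$. We claim that $\psi(HF)=\psi(FH)$ for every face $F$ and every face $H$ with type in $\cJ$. If $H\not\subseteq X$, both sides vanish. Otherwise $H\subseteq X_\cJ$. Then $HF$ and $FH$ have the same support and the same sign on each hyperplane containing $X_\cJ$, which proves the claim.

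The invariant function $\varphi(F)=\sum_{w\in W}\psi(wF)$ therefore satisfies $\varphi(r_Jy)=\varphi(yr_J)$ for $J\in\cJ$ and $y\in\cD$. On $\cC(X)$ it is positive inside $\Omega$ and zero inside $\Omega'$. So ii) fails.
\end{proof}

\begin{prop}\label{prop:complete}
A family that suffices for {\rm a)} or for {\rm c)} is complete.
\end{prop}

\begin{proof}
Suppose that completeness fails at $\lambda$. Let $Q$ be the sum of $M_\gamma$ over the even rearrangements $\gamma$ of $\lambda$. It is not symmetric. By Lemma~\ref{lem:ac} it is enough to check~\eqref{eq:move} for $Q$ and each move $(\alpha,\sigma)$ of the family.

If $\alpha$ has more parts than $\lambda$, both sides vanish. If it has equally many, both sides vanish unless $\alpha\sim\lambda$ and each $\gamma^i$ has one part, and then $\sigma$ is even. The case $\alpha=(n)$ is trivial. In the remaining case $\alpha$ has two parts and $\lambda$ has three. The two concatenations then differ by a cyclic rotation, and a rotation of three parts is even.
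\end{proof}

\begin{prop}\label{prop:dlower}
A family that suffices for {\rm d)} has at least $n^2/1280-O(n)$ members.
\end{prop}

\begin{proof}
Fix $3\le g<n/4$. Let $C$ lie in the span of the $N_{i,g-i}$, which has dimension $\lfloor(g-1)/2\rfloor$. Since $x_1^g+x_2^g$ divides $x_1^{3g}+x_2^{3g}$, there is a unique $C'$ in the span of the $N_{i,3g-i}$ such that
$$Q_C=p_{n-4g}\,(p_{3g}C-p_gC')$$
vanishes in two variables. If $C\ne0$ then $Q_C\ne0$, because $p_{3g}C$ involves some $M_{(3g,i,g-i)}$ and $p_gC'$ does not. Reversing the order of the variables negates $Q_C$, so it is not symmetric.

All terms of $Q_C$ belong to the one partition $\mu$ with parts $3g,g,n-4g$. So a move $(\alpha,\sigma)$ imposes at most one linear condition on $C$, namely that $M_\alpha$ and $M_\beta$ have equal coefficients in $Q_C$. Every composition occurring in $Q_C$ has three or four parts. It arises from $(n-4g,3g,i,g-i)$ or $(n-4g,g,i,3g-i)$ by rearranging and by merging at most one pair. It therefore has a part in $\{g,3g,n-4g,n-3g,n-g\}$. Hence a given move imposes a nontrivial condition for at most $20$ values of $g$. A sufficient family must force $C=0$ for every $g$, so its size is at least
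$$\frac1{20}\sum_{3\le g<n/4}\left\lfloor\frac{g-1}2\right\rfloor=\frac{n^2}{1280}-O(n).$$
\end{proof}

\subsection{Necessity: The size of a test}\label{sub:size}

In this subsection $n$ is large and $A\Subset\fS_n$ is any multiset that $D$-commutes with all symmetric multisets. It need not lie in $\cD$. We show that commutation with $A$ is nevertheless a derivation of $\cD$. When $A$ is small, this derivation agrees with a multiple of commutation with $w_0$ on a suitable quotient.

Put $\partial(y)=Ay-yA$. Call a set of compositions \emph{closed} if it is closed under rearrangement and refinement.

\begin{lemma}\label{lem:derivation}
The map $\partial$ is a derivation of $\cD$. It preserves the span of the $r_\alpha$ over any closed set of compositions.
\end{lemma}

\begin{proof}
For $y\in\cD$ and symmetric $B$, equation~\eqref{eq:form} gives $\ip B{\partial(y)}=0$. By Lemma~\ref{lem:realize}, $\partial(y)\in\cN^{\perp\perp}=\cN\subseteq\cD$.

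By~\eqref{eq:matrix}, the span $\cI$ in question is a two-sided ideal. Also $r_\alpha^2$ is a positive multiple of $r_\alpha$ plus terms indexed by proper refinements of $\alpha$. Downward induction on the number of parts gives $\cI=\cI^2$. Therefore $\partial(\cI)\subseteq\partial(\cI)\cI+\cI\partial(\cI)\subseteq\cI$.
\end{proof}

Call a composition $\alpha$ with $p$ parts \emph{generic} if the $2^p$ subsets of its parts have distinct sums. Write $\beta\preceq\alpha$ if $\beta$ is obtained by rearranging and merging parts of $\alpha$. If $\alpha$ is generic, then so is every $\beta\preceq\alpha$.

Let $\alpha$ be generic and let $X$ be a flat with block sizes $\alpha$. Then $X$ contains exactly one face of each type $\beta\preceq\alpha$, and no others. So $y\mapsto y_X$ maps $\cD$ onto the whole algebra of faces in $X$. We denote this quotient by $\cD_\alpha$. Its kernel is spanned by the $r_\beta$ with $\beta\not\preceq\alpha$, and these $\beta$ form a closed set. By Lemmas~\ref{lem:derivation} and~\ref{lem:inner}, $\partial$ acts on $\cD_\alpha$ as $y\mapsto t_\alpha y-yt_\alpha$ for a unique element of the form
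$$t_\alpha=\sum_{(n)\ne\beta\preceq\alpha}t(\beta)\,r_\beta .$$
The coefficient $t(\beta)$ does not depend on $\alpha$. Indeed $\cD_\beta$ is a quotient of $\cD_\alpha$, and uniqueness shows that $t_\alpha$ maps to $t_\beta$.

Fix an absolute constant $c>0$ such that, for all large $n$,
\begin{equation}\label{eq:c}
\frac{uv}{2n(n-1)}\binom{u+v}u\ge c\binom n{\lfloor n/3\rfloor}\quad\text{whenever }u,v\ge\frac n3-2\text{ and }u+v\ge n-57.
\end{equation}
This is possible because $\binom{u+v}u\ge\binom{n-57}{\lfloor n/3\rfloor-2}$. Call $A$ \emph{small} if it contains fewer than $c\binom n{\lfloor n/3\rfloor}$ distinct permutations.

\begin{lemma}\label{lem:step}
Let $A$ be small, and let $\gamma=(u,s,\gamma_3,\dots,\gamma_p)\models n$ be generic with $p\ge3$. Suppose that $s\le57$, that all other parts exceed $s+1$, and that $u$ and $v=n-u-s$ are at least $n/3-2$. Then
$$t(u,s+\gamma_3,\gamma_4,\dots,\gamma_p)=-t(\gamma)=t(u+s,\gamma_3,\dots,\gamma_p).$$
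\end{lemma}

\begin{proof}
We first compute in $\cD_\gamma$. There $r_{(s,n-s)}$ is a single face, whose first block $Z$ has size $s$. Left multiplication by it moves $Z$ to the front, and so never produces the face of type $\gamma$. Right multiplication splits $Z$ off to the left of the block containing it. Hence the coefficient of $r_\gamma$ in $\partial(r_{(s,n-s)})$ is $t(\gamma)+t(u,s+\gamma_3,\dots)$. In the same way, its coefficient in $\partial(r_{(n-s,s)})$ is $t(\gamma)+t(u+s,\gamma_3,\dots)$. We must show that both coefficients vanish.

Let $y\in\cD$ be either of these two commutators, and write $y=\sum_Jy_JD_J^{-1}$. By~\eqref{eq:IE}, the coefficient of $r_K$ in $y$ is
\begin{equation}\label{eq:coef}
(-1)^{|K|}\sum_{J\supseteq K}(-1)^{|J|}y_J .
\end{equation}
The composition $\gamma$ corresponds to a set $K=\{u,u+s\}\sqcup K_0$. Form three more sets by replacing $u$ with $u-1$, or $u+s$ with $u+s+1$, or both. Their compositions have all parts greater than $s$. The compositions with a part at most $s$ form a closed set, so~\eqref{eq:coef} vanishes for these three sets by Lemma~\ref{lem:derivation}. Taking the alternating sum over all four sets, the coefficient of $r_\gamma$ is
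$$(-1)^{|K|}\sum_{J\supseteq K_0}(-1)^{|J|}y_J\,\bigl(1_J(u)-1_J(u-1)\bigr)\bigl(1_J(u+s)-1_J(u+s+1)\bigr),$$
where $1_J$ is the indicator function of $J$.

Suppose that this is nonzero. Then some $J$ has $y_J\ne0$ and makes both brackets nonzero. A permutation with descent set $J$ thus has a peak or a valley at each of the positions $u$ and $u+s+1$. To construct such permutations, fill these two positions in turn, using the largest available value at a peak and the smallest at a valley. Distribute the other values arbitrarily among the three remaining segments, and arrange each segment as $J$ prescribes. This shows that
$$|D_J^{-1}|\ge\frac{(n-2)!}{(u-1)!\,s!\,(v-1)!}=\frac{uv}{n(n-1)}\binom{u+v}u\binom ns .$$
Every element of $D_J^{-1}$ occurs in $y$. On the other hand, if $A$ has $a$ distinct elements, then at most $2a\binom ns$ permutations occur in $y$. By~\eqref{eq:c}, $A$ is not small, a contradiction.
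\end{proof}

Lemma~\ref{lem:step} lets us slide the boundary between two parts by a bounded amount. We now slide it until it meets the next boundary.

\begin{lemma}\label{lem:slide}
Let $A$ be small, and let $(u,b,z)\models n$ be generic with $u,z\ge n/3-2$. Then
$$t(u+b,z)=-t(u,b,z)=t(u,b+z).$$
\end{lemma}

\begin{proof}
We prove the first equality by induction on $b$. For $b\le57$ it is Lemma~\ref{lem:step}.

Let $b>57$. We claim that $(u,s,b-s,z)$ is generic for some $s\in[28]$. A failure of genericity is a relation
$$\varepsilon_1u+\varepsilon_2s+\varepsilon_3(b-s)+\varepsilon_4z=0,\qquad 0\ne\varepsilon\in\{0,\pm1\}^4.$$
As $(u,b,z)$ is generic, we must have $\varepsilon_2\ne\varepsilon_3$, and then $\varepsilon$ determines $s$. Up to sign there are $27$ such vectors $\varepsilon$, which proves the claim. For this $s$ we have $b-s>s+1$, so Lemma~\ref{lem:step} gives $t(u,b,z)=t(u+s,b-s,z)$. The new triple is generic, and induction completes the step.

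Conjugation by $w_0$ is an automorphism of $\cD$ that reverses all compositions. Applying the first equality to $w_0Aw_0$ gives the second.
\end{proof}

\begin{prop}\label{prop:lower}
For large $n$, no test consists entirely of small multisets.
\end{prop}

\begin{proof}
Put $k=\lfloor n/3\rfloor$ and $\alpha=(k-1,k,n-2k+1)$. For large $n$ this composition is generic, and its parts are at least $n/3-2$. Let $A$ be a small member of a test. Apply Lemma~\ref{lem:slide} to the six rearrangements of $\alpha$. It shows that $t$ is unchanged when two adjacent parts are exchanged. So $t$ takes one value $\kappa$ on all six, and takes the value $-\kappa$ on every two-part $\beta\preceq\alpha$. Comparing with~\eqref{eq:IE} for $w_0=D_{[n-1]}^{-1}$, we obtain
$$t_\alpha=\kappa\bigl((-1)^{n-1}w_0-1\bigr)\quad\text{in }\cD_\alpha .$$

Now let $Q=M_{(\alpha_1,\alpha_2,\alpha_3)}+M_{(\alpha_3,\alpha_2,\alpha_1)}$. This functional factors through $\cD_\alpha$ and is invariant under conjugation by $w_0$. Hence
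$$\ip Q{Ay-yA}=(-1)^{n-1}\kappa\,\ip Q{w_0y-yw_0}=0\qquad(y\in\cD).$$
The function $Q$ is not symmetric and does not depend on $A$. By Lemma~\ref{lem:realize} and~\eqref{eq:form}, it yields a nonsymmetric multiset that $D$-commutes with every small member of the test. So some member is not small.
\end{proof}

\end{document}
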